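\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\def\CN{\mathrm{CN}}
\def\ex{\mathrm{ex}}

\begin{document}

\title{A short proof for the hypergraph bipartite Tur\'an problem with odd uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^{(r)}_{s,t}$ be the $r$-uniform hypergraph obtained from $K_{s,t}$ by replacing the vertices on the side of size $t$ with disjoint sets of size $r-1$.
Brada\v{c}, Gishboliner, Janzer and Sudakov showed that $\ex(n,K^{(r)}_{s,t})=O(n^{r-\frac1{s-1}})$, and that this is sharp for even $r\ge4$ and large $t$.
Answering their question, Ma and Yang proved that for odd $r\ge 3$ and $s\geq 3$ the exponent can be lowered by some $\varepsilon(s)>0$.

We give a short, self-contained proof of the Ma--Yang theorem by double counting, with a larger value of $\varepsilon(s)$.
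In a dense $K^{(r)}_{s,t}$-free hypergraph, the numbers of four-cycles through a single typical edge define a perfect matching on its $r$ vertices, so $r$ must be even.
\end{abstract}

\section{Introduction}
The {\it Tur\'an number} $\ex(n,H)$ of an $r$-uniform hypergraph $H$ is the largest size of an $r$-uniform hypergraph on $n$ vertices with no copy of $H$.
When $H$ is $r$-partite, this number is polynomially smaller than $n^r$ by a theorem of Erd\H{o}s \cite{E64}, but the correct exponent is rarely known.

We consider a family introduced by Mubayi and Verstra\"ete \cite{MuVe04}.
Take pairwise disjoint sets $Y,X_1,\dots,X_t$ with $|Y|=s$ and $|X_i|=r-1$.
The edges of $K^{(r)}_{s,t}$ are the $st$ sets $X_i\cup\{y\}$ with $y\in Y$.
The case $s=t=2$ comes from a problem of Erd\H{o}s on generalized four-cycles; see F\"uredi \cite{Fu84} and, for recent work, Huang, Ma and Yang \cite{HMY26}.
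For $t\ge s\ge3$, Mubayi and Verstra\"ete bounded $\ex(n,K^{(3)}_{s,t})$ from above by $O(n^{3-1/s})$, and from below by $\Omega(n^{3-2/s})$ when $t>(s-1)!$.

Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS23} obtained the upper bound $O(n^{r-\frac1{s-1}})$ for all $r\ge3$ and $s,t\ge2$, with a matching construction for even $r\geq4$ and $t>(s-1)!$.
They showed that this exponent is not sharp for $r=3$ and $s\ge3$, and asked about larger odd $r$.
Ma and Yang \cite{MY24} settled the question by lowering the exponent by $\frac{1}{6(s+2)^2}$ for every odd $r$.
The purpose of this paper is to give a simpler proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $r\ge3$ be odd, let $s\ge3$ and $t\geq 1$, and put $\varepsilon=\frac{s-2}{s(s-1)(2s+7)}$. Then
$$\ex(n,K^{(r)}_{s,t})=O_{r,s,t}\left(n^{r-\frac1{s-1}-\varepsilon}\right).$$
\end{thm}

Here $\varepsilon$ depends only on $s$, and $\varepsilon\ge\frac1{2s(2s+7)}>\frac1{6(s+2)^2}$.

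Several ideas come from the two papers just mentioned.
Both use the small vertex cover of a common link, and both begin the argument for odd uniformity by bounding the maximum degree.
The explanation of parity by a pairing of the $r$ parts is due to Ma and Yang, and our Lemma~\ref{lem:thin} adapts the count of ``small pairs'' in the proof of \cite[Lemma 3.4]{MY24}.
What is new is that the pairing is read off from one edge, through a four-cycle count that is symmetric by definition.
This removes the need for the almost-regular subgraphs of \cite{MY24} and for the nested sequence of $r+2$ of them.
The most involved step there (Lemma 3.5, with Lemmas 4.3 and 4.4) is replaced by one double count, Lemma~\ref{lem:II}.
No result from either paper is assumed.

Section 2 fixes the notation and outlines the argument.
Section 3 derives Theorem~\ref{thm:main} from three lemmas, which are proved in Section 4.
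Section 5 contains two remarks.

\section{Preliminaries}

\subsection{Notation}
Fix $r,s\ge3$ and $t\ge1$, and let $n$ be sufficiently large.
Implied constants depend only on $r,s,t$.
Throughout, $\mathcal G$ is a $K^{(r)}_{s,t}$-free $r$-partite $r$-uniform hypergraph whose parts $V_1,\dots,V_r$ have size at most $n$.

For $j\in[r]$, let $\mathcal T_j$ be the family of all $(r-1)$-sets with one vertex in each $V_i$, $i\ne j$.
For $T\in\mathcal T_j$, $S\subseteq V_j$ and an edge $e$, write
$$N(T)=\{v\in V_j:T\cup\{v\}\in E(\mathcal G)\},\qquad \CN(S)=\{T\in\mathcal T_j:S\subseteq N(T)\},$$
$$d_j(e)=|N(e\setminus V_j)|,\qquad d(e)=\max_{j\in[r]}d_j(e).$$
For a nonempty $I\subseteq[r]\setminus\{j\}$ and $T,T'\in\mathcal T_j$, write $T'\sim_I T$ if $T$ and $T'$ agree in every part $V_i$ with $i\notin I$. This includes the case $T'=T$.

\begin{dfn}
Let $e=T\cup\{z\}$ be an edge with $z\in V_j$, and let $I\subseteq[r]\setminus\{j\}$ be nonempty. Put
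$$q_{j,I}(e)=\left|\left\{(v,T')\in V_j\times \mathcal T_j:\ T'\sim_I T \mbox{ and } z,v\in N(T)\cap N(T')\right\}\right|.$$
Given $\tau>0$, the set $I$ is {\it poor} for $(e,j)$ if $q_{j,I}(e)<\tau n^{|I|-1}$.
\end{dfn}

Thus $q_{j,I}(e)$ counts the possibly degenerate four-cycles $z,T,v,T'$.
When $I=\{k\}$, it counts the pairs $(v,w)\in V_j\times V_k$ such that substituting $v$, or $w$, or both, into $e$ always gives an edge. Hence
\begin{equation}\label{equ:sym}
q_{j,\{k\}}(e)=q_{k,\{j\}}(e).
\end{equation}

\subsection{Proof sketch}
Suppose that $\mathcal G$ has nearly $n^{r-\frac1{s-1}}$ edges.
After deleting a few edges, no degree $d_j(e)$ is much larger than $n^{1-\frac1{s-1}}$.
We take $\tau$ a little below the square of this number, and show that the following hold for almost every edge $e$ and all $j\in[r]$.
\begin{itemize}
\item[(I).] Some index $i\in[r]\setminus\{j\}$ lies in every set that is poor for $(e,j)$.
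\item[(II).] In every partition of $[r]\setminus\{j\}$ into two nonempty sets, at least one set is poor for $(e,j)$.
\end{itemize}
Together these say that exactly one singleton is poor for $(e,j)$.
By \eqref{equ:sym}, this pairs up the elements of $[r]$.

\section{Proof of Theorem \ref{thm:main}}
The three lemmas below bound the numbers of exceptional edges. They hold for either parity of $r$.

\begin{lem}\label{lem:degree}
For $\Delta\ge2s$, the number of edges $e$ with $d(e)>\Delta$ is $O(\Delta^{2-s}n^{r+s-3})$.
\end{lem}

\begin{lem}\label{lem:I}
For $D\ge2s$, $\tau>0$ and $j\in[r]$, the number of edges $e$ for which $(e,j)$ fails {\rm(I)} is $O(Dn^{r-1}+\tau D^{-s}n^{r+s-3})$.
\end{lem}

\begin{lem}\label{lem:II}
Suppose that $d(e)\le\Delta$ for every edge $e$.
For $\tau>0$ and $j\in[r]$, the number of edges $e$ for which $(e,j)$ fails {\rm(II)} is $O(\Delta^4\tau^{-2}n^{r-\frac2s})$.
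\end{lem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
A random partition of the vertices shows that every $r$-uniform hypergraph has an $r$-partite subgraph with at least an $r!/r^r$ fraction of its edges.
So it suffices to show that $e(\mathcal G)=O(M)$, where $M=n^{r-\frac1{s-1}-\varepsilon}$. Set
$$h=n^{1-\frac1{s-1}},\qquad K=n^{\varepsilon},\qquad \Delta=hK,\qquad D=h/K,\qquad \tau=h^2/K^{s+1}.$$
Then $\Delta\geq D\ge2s$, $M=n^{r-1}h/K$ and $n^{r+s-3}=n^{r-1}h^{s-1}$.
The choice of $\varepsilon$ gives $K^{2s+7}=n^{\frac2s-\frac1{s-1}}$. Therefore
$$\Delta^{2-s}n^{r+s-3}=K^{3-s}M\le M,\qquad Dn^{r-1}=\tau D^{-s}n^{r+s-3}=M,$$
$$\Delta^4\tau^{-2}n^{r-\frac2s}=K^{2s+6}n^{r-\frac2s}=M.$$

Delete all edges with $d(e)>\Delta$, and call the resulting hypergraph $\mathcal H$.
By Lemma~\ref{lem:degree}, only $O(M)$ edges are lost.
From now on all quantities are computed in $\mathcal H$.
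By Lemmas~\ref{lem:I} and \ref{lem:II} applied to $\mathcal H$, all but $O(M)$ of its edges satisfy (I) and (II) for every $j$.
It remains to show that no edge does so.

Suppose that $e$ is such an edge.
Define a graph $\Gamma_e$ on $[r]$ by joining distinct $j$ and $k$ when $q_{j,\{k\}}(e)<\tau$, that is, when $\{k\}$ is poor for $(e,j)$.
By \eqref{equ:sym}, this relation is symmetric.
Fix $j$, and take $i$ as in (I).
No nonempty subset of $[r]\setminus\{i,j\}$ is poor for $(e,j)$.
In particular, $j$ has no neighbor other than $i$, and (II) applied to $\{i\}$ and $[r]\setminus\{i,j\}$ shows that $\{i\}$ is poor.
So every vertex of $\Gamma_e$ has degree exactly one, which is impossible because $r$ is odd.
\end{proof}

\section{Proof of lemmas}

\subsection{Thin pairs and large degrees}
Let $S\subseteq V_j$ be an $s$-set and let $T\in\CN(S)$.
We say that the $s$ edges $T\cup\{v\}$, $v\in S$, {\it belong} to the pair $(S,T)$.
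For $\lambda>0$, the pair is {\it $\lambda$-thin} if for every $i\in[r]\setminus\{j\}$ there is a nonempty $I\subseteq[r]\setminus\{i,j\}$ with
\begin{equation}\label{equ:thin}
|\{T'\in\CN(S):T'\sim_I T\}|\le\lambda n^{|I|-1}.
\end{equation}
If an edge $e$ belongs to $(S,T)$, then for $I=\{k\}$ the left side is at most $d_k(e)$. Since $r\ge3$, it follows that
\begin{equation}\label{equ:auto}
\mbox{if $d(e)\le\lambda$, then every pair to which $e$ belongs is $\lambda$-thin.}
\end{equation}
The next lemma is the only place where $K^{(r)}_{s,t}$-freeness is used.

\begin{lem}\label{lem:thin}
Each $s$-set $S\subseteq V_j$ forms a $\lambda$-thin pair with $O(\lambda n^{r-3})$ sets $T$.
Consequently, for any $L>0$, the number of edges that belong to at least $L$ $\lambda$-thin pairs is $O(\lambda n^{r+s-3}/L)$.
\end{lem}
\begin{proof}
There are no $t$ pairwise disjoint sets in $\CN(S)$.
So the union $R$ of a maximal disjoint subfamily has fewer than $rt$ vertices and meets every member of $\CN(S)$.

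Let $(S,T)$ be $\lambda$-thin. Pick $u\in T\cap R$, say $u\in V_i$, and a set $I\subseteq[r]\setminus\{i,j\}$ satisfying \eqref{equ:thin}.
There are at most $rt\,2^r$ choices for $(u,I)$, and then at most $n^{r-2-|I|}$ choices for the vertices of $T$ in the parts indexed outside $I\cup\{i,j\}$.
These choices fix the $\sim_I$-class of $T$, so by \eqref{equ:thin} at most $\lambda n^{|I|-1}$ choices for $T$ remain.
This proves the first statement.
The second follows because there are at most $rn^s$ sets $S$, and $s$ edges belong to each pair.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:degree}]
Let $x\ge2\Delta$.
An edge with $x/2<d(e)\le x$ belongs to at least $\binom{d(e)-1}{s-1}=\Omega(x^{s-1})$ pairs, all of which are $x$-thin by \eqref{equ:auto}.
By Lemma~\ref{lem:thin}, there are $O(x^{2-s}n^{r+s-3})$ such edges.
Now sum over $x=2\Delta,4\Delta,8\Delta,\dots$, using $s\ge3$.
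\end{proof}

\subsection{Property (I)}

\begin{proof}[\bf Proof of Lemma~\ref{lem:I}]
At most $Dn^{r-1}$ edges have $d_j(e)<D$.
Let $e=T\cup\{z\}$, with $z\in V_j$, be an edge such that $d_j(e)\ge D$ and $(e,j)$ fails (I).
Then for every $i\ne j$ there is a poor set $I_i\subseteq[r]\setminus\{i,j\}$.
For $v\in N(T)$, let $\mu_i(v)$ be the number of sets $T'\sim_{I_i}T$ with $z,v\in N(T')$. We have
$$\sum_{v\in N(T)}\mu_i(v)=q_{j,I_i}(e)<\tau n^{|I_i|-1}.$$
Put $\lambda=2r\tau/D$.
For each $i$, fewer than $D/(2r)$ vertices $v$ have $\mu_i(v)>\lambda n^{|I_i|-1}$.
So at least $D/2-1$ vertices $v\in N(T)\setminus\{z\}$ satisfy $\mu_i(v)\le\lambda n^{|I_i|-1}$ for all $i\neq j$.

Let $S$ consist of $z$ and any $s-1$ of these vertices, and take $v\in S\setminus\{z\}$.
For each $i\ne j$, the left side of \eqref{equ:thin} with $I=I_i$ is at most $\mu_i(v)$, so $(S,T)$ is $\lambda$-thin.
As $D\ge2s$, the edge $e$ belongs to $\Omega(D^{s-1})$ such pairs.
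By Lemma~\ref{lem:thin}, the number of these edges $e$ is $O(\lambda D^{1-s}n^{r+s-3})=O(\tau D^{-s}n^{r+s-3})$.
\end{proof}

\subsection{Property (II)}

\begin{proof}[\bf Proof of Lemma~\ref{lem:II}]
Fix a partition of $[r]\setminus\{j\}$ into nonempty sets $I$ and $J$, and put $\gamma=n^{1-\frac2s}\geq s$.
We will show that
\begin{equation}\label{equ:sum}
\sum_{e\in E(\mathcal G)}q_{j,I}(e)\,q_{j,J}(e)=O(\gamma\Delta^4n^{2r-4}).
\end{equation}
An edge for which neither $I$ nor $J$ is poor contributes at least $\tau^2n^{r-3}$ to this sum.
So \eqref{equ:sum} leaves $O(\Delta^4\tau^{-2}n^{r-\frac2s})$ such edges, and the lemma follows by summing over the fewer than $2^r$ partitions.

For each triple $(T,T_1,T_2)$ of members of $\mathcal T_j$ with $T_1\sim_I T$ and $T_2\sim_J T$, write
$$a=|N(T)\cap N(T_1)|,\qquad b=|N(T)\cap N(T_2)|,\qquad c=|N(T)\cap N(T_1)\cap N(T_2)|.$$
By the definition of $q$, the left side of \eqref{equ:sum} equals $\sum abc$, taken over all these triples.
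Here $c$ counts the choices for the vertex of $e$ in $V_j$.

First consider the triples with $c\le\gamma$.
For fixed $T$, we have $\sum_{T_1}a\le\Delta^2n^{|I|-1}$.
Indeed, there are at most $\Delta$ choices for $v\in N(T)$, at most $n^{|I|-1}$ for the vertices of $T_1$ in all but one of the parts indexed by $I$, and at most $\Delta$ for the last vertex, since $T_1\cup\{v\}$ must be an edge.
Likewise $\sum_{T_2}b\le\Delta^2n^{|J|-1}$.
These triples therefore contribute at most
$$\gamma\cdot n^{r-1}\cdot\Delta^2n^{|I|-1}\cdot\Delta^2n^{|J|-1}=\gamma\Delta^4n^{2r-4}.$$

Next consider the triples with $c>\gamma$.
For these, $\binom cs\ge(c/s)^s$ gives $abc\le\Delta^2s^s\gamma^{1-s}\binom cs$.
The sum $\sum\binom cs$ counts the triples together with an $s$-set $S\subseteq V_j$ such that $T,T_1,T_2\in\CN(S)$.
The key point is that $T_1$ and $T_2$ determine $T$, because $T$ agrees with $T_1$ on $J$ and with $T_2$ on $I$.
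Moreover, $|\CN(S)|=O(\Delta n^{r-3})$ by \eqref{equ:auto} and Lemma~\ref{lem:thin}. Hence
$$\sum\binom cs\le\sum_{S\subseteq V_j,\ |S|=s}|\CN(S)|^2=O(\Delta^2n^{s+2r-6}).$$
Since $\gamma^s=n^{s-2}$, these triples contribute $O(\gamma^{1-s}\Delta^4n^{s+2r-6})=O(\gamma\Delta^4n^{2r-4})$.
This proves \eqref{equ:sum}.
\end{proof}

\section{Concluding remarks}
The parity of $r$ was used only in the last line of the proof of Theorem~\ref{thm:main}.
For even $r$, the same proof shows that $\Gamma_e$ is a perfect matching for all but $O(n^{r-\frac1{s-1}-\varepsilon})$ edges $e$ of $\mathcal H$.
This is an edge-by-edge form of the pairing found in \cite{MY24}, and of the pairing of parts on which the construction in \cite{BGJS23} is built.

The best possible $\varepsilon$ remains unknown.
For $r=3$ and large $t$, the lower bound of Mubayi and Verstra\"ete \cite{MuVe04} shows that it is at most $\frac2s-\frac1{s-1}$, and they conjectured that their bound has the right order.
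Our value is exactly a $\frac1{2s+7}$ fraction of this quantity.
It would be interesting to obtain a fraction that does not depend on $s$.

\end{document}
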